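\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pee}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Mbar}{{\overline{\mathfrak M}}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\Xn}{{X^{[n]}}}
\newcommand{\Xtwo}{{X^{[2]}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Supp}{Supp}

\numberwithin{equation}{section}

\begin{document}
\title[Symplectic forms on Hilbert schemes]
{Symplectic forms and the Gromov-Witten invariants of
Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
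We give a short proof of a vanishing theorem of Hu, Li and Qin. It states that
if a simply connected projective surface $X$ has an irreducible canonical
divisor, then the Hilbert scheme $\Xn$ has nonzero Gromov-Witten invariants
only in the classes $d_0\beta_{K_X}-d\beta_n$ with $d_0\ge 0$. The known proof
uses cosection localization. We show instead that an effective class outside
the span of $\beta_{K_X}$ and $\beta_n$ has negative area for a symplectic form
deformation equivalent to a K\"ahler form. We also give short proofs of the two
accompanying formulas for $\Xtwo$.
\end{abstract}

\maketitle

\section{\bf Introduction}

A holomorphic two-form forces many Gromov-Witten invariants to vanish.
Lee and Parker \cite{LP, Lee} showed this by perturbing the almost complex
structure, and Kiem and J.~Li \cite{KL1, KL2} by localizing the virtual cycle
with a cosection of the obstruction sheaf. Both methods reduce the invariants
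to those stable maps which are tangent to the kernel of the two-form.
Hu, W.-P.~Li and Qin \cite{HLQ} applied the second method to the Hilbert scheme
$\Xn$ of $n$ points on a smooth complex projective surface $X$. The later
accounts \cite[Chapter~13]{Qin} and \cite{Alh} take the same route.

In this paper, we prove their main theorem without localization, and without
examining any stable map or obstruction sheaf. Fix distinct points
$x_1,\ldots,x_{n-1}\in X$. Let $\beta_n$ be the class of the rational curve
$$
\{\xi+x_2+\ldots+x_{n-1}\in\Xn \mid \Supp(\xi)=\{x_1\}\},
$$
with $\beta_1=0$. For a class $\gamma\in H_2(X,\Q)$, represented by a cycle
avoiding the points $x_i$, let $\beta_\gamma$ be its image under
$x\mapsto x+x_1+\ldots+x_{n-1}$.

\begin{theorem}[{\cite[Theorem~1.1]{HLQ}}] \label{IntroVanish}
Suppose that $X$ is simply connected and that some holomorphic two-form
$\theta$ on $X$ has an irreducible, possibly non-reduced, zero divisor.
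Then every Gromov-Witten invariant of $\Xn$ of class $\beta$, in any genus and
with or without descendants, is zero unless
$\beta=d_0\beta_{K_X}-d\beta_n$ with $d_0\in\Q_{\ge0}$ and $d\in\Z$.
\end{theorem}

The idea is easiest to see for $n=1$. Let $\omega$ be a K\"ahler form, and let
$\alpha$ be any closed real two-form vanishing near the zero set $C$ of
$\theta$. For large $t$, the form
\begin{equation} \label{TheForm}
\omega+\alpha+t\re\theta
\end{equation}
is symplectic and deformation equivalent to $\omega$. It gives an algebraic
class $\beta$ the area $\omega\cdot\beta+\alpha\cdot\beta$. Unless $\beta$ is
proportional to $C$, we can choose $\alpha$ to make this area negative, and
then there are no curves to count. For general $n$, we only have to find a
substitute for $\alpha$ on $\Xn$, and a partition of unity provides one.
From Gromov-Witten theory we need only foundational facts in which holomorphic
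two-forms play no part, chiefly invariance under symplectic deformation.

Adding a large multiple of a degenerate form to a form which is positive on its
kernel is the device of Thurston \cite{Thu} for symplectic fibrations; see also
\cite[Theorem~3.1]{Gom}. The use of $\re\theta$, and of its vanishing on
algebraic classes, to constrain Gromov-Witten invariants comes from
\cite{LP, Lee}.

The other two theorems of \cite{HLQ} evaluate invariants of $\Xtwo$ in classes
which Theorem~\ref{IntroVanish} leaves open. We reprove them as well.

\begin{theorem}[{\cite[Theorem~1.2]{HLQ}}] \label{IntroGenus1}
For every smooth projective surface $X$ and every integer $d\ge1$, we have
$\langle 1\rangle^{\Xtwo}_{1,d\beta_2}=K_X^2/(12d)$.
\end{theorem}

As in \cite{HLQ}, we split the obstruction bundle in two and reduce, by the
Euler sequence, to the multiple cover formula of Graber and Pandharipande
\cite{GP}. The saving is that the Euler class of one piece is visibly divisible
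by $K_X$. This leaves an integral over a single fiber, and the computations on
ruled surfaces in \cite[\S4]{HLQ} are not needed.

\begin{theorem}[{\cite[Theorem~1.3]{HLQ}}] \label{IntroGenus0}
Suppose that $X$ is simply connected, minimal and of general type, that
$K_X^2=1$ and $1\le p_g\le2$, and that all its canonical curves are smooth. Then
\begin{enumerate}
\item[{\rm (i)}]
$\Mbar_{0,0}(\Xtwo,\beta_{K_X}-3\beta_2)\cong|K_X|\cong\Pee^{p_g-1}$;
\item[{\rm (ii)}]
$\langle 1\rangle^{\Xtwo}_{0,\,\beta_{K_X}-3\beta_2}=(-1)^{\chi(\cO_X)}$.
\end{enumerate}
\end{theorem}

Here an Euler number count shows that the hypotheses exclude $p_g=2$, which is
the longer case in \cite{HLQ}. For $p_g=1$ we compute directly on the canonical
curve.

In \S2, we recall deformation invariance and deduce a vanishing criterion.
In \S3, we apply it to $\Xn$ and obtain Theorem~\ref{IntroVanish}. The rest of
the paper is independent of that proof: \S4 contains one genus-$1$ intersection
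number, and \S5 contains the proofs of Theorems~\ref{IntroGenus1}
and~\ref{IntroGenus0}.

\section{\bf Symplectic forms and Gromov-Witten invariants}

In this section, $Y$ is a smooth projective variety with complex structure $J$
and K\"ahler form $\omega$. We take curve classes modulo torsion, and write
$\eta\cdot\beta$ for the integral of a closed two-form $\eta$ over a class
$\beta$.

Let $\Mbar_{g,r}(Y,\beta)$ be the moduli stack of $r$-pointed genus-$g$ stable
maps of class $\beta$. By a {\it Gromov-Witten invariant of class $\beta$} we
mean a number
\begin{equation} \label{DefGW}
\int_{[\Mbar_{g,r}(Y,\beta)]^\vir}
{\rm st}^*\kappa\cdot\prod_{i=1}^r\psi_i^{k_i}\,{\rm ev}_i^*\alpha_i .
\end{equation}
Here $\alpha_i\in H^*(Y,\C)$, the $\psi_i$ are the cotangent line classes, and
${\rm st}^*\kappa$ is a class pulled back from $\Mbar_{g,r}$ (omitted if
$2g-2+r\le0$). The following is standard.

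\begin{proposition} \label{NegativeArea}
Let $\Omega$ be joined to $\omega$ by a path of symplectic forms, not
necessarily cohomologous. If $\Omega\cdot\beta<0$, then all the Gromov-Witten
invariants of class $\beta$ vanish.
\end{proposition}
\begin{proof}
The invariants \eqref{DefGW} with all $k_i=0$ equal their symplectic
counterparts \cite{LT2, Si2}, which are constant along paths of symplectic
forms (\cite{LT1}, \cite[Theorem~7.4]{Si1}). So they may be computed with an
almost complex structure tamed by $\Omega$, and for such a structure the moduli
space is empty. By \cite[\S1]{KM} (see also \cite[Chapter~VI]{Man}), a general
invariant \eqref{DefGW} is a linear combination of products of invariants with
all $k_i=0$, where the classes in each product add up to $\beta$. In each
product, one of these classes has negative $\Omega$-area.
\end{proof}

Let $\sigma$ be a holomorphic two-form on $Y$. It is closed. Denote by
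$\ker\sigma$ the set of real tangent vectors $v$ with $\sigma(v,\cdot)=0$.
Since $\sigma(v,Jw)=i\,\sigma(v,w)$, this set is preserved by $J$, and
\begin{equation} \label{TypeTwoZero}
\ker(\re\sigma)=\ker\sigma,\qquad \sigma(v,Jv)=0\ \text{ for all } v.
\end{equation}
We call a real two-form $\eta$ {\it positive on $\ker\sigma$} if
$\eta(v,Jv)>0$ for all nonzero $v\in\ker\sigma$.

\begin{lemma} \label{Criterion}
Let $\eta$ be a closed real two-form which is positive on $\ker\sigma$.
\begin{enumerate}
\item[{\rm (i)}] For large $t$, the form $\eta+t\re\sigma$ is joined to
$\omega$ by a path of symplectic forms.
\item[{\rm (ii)}] If $\eta\cdot\beta<0$, then all the Gromov-Witten invariants
of class $\beta$ vanish.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{TypeTwoZero}, $\omega+t\re\sigma$ tames $J$, and so is
symplectic, for every $t$. The forms $\eta_s=(1-s)\omega+s\eta$ with
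$0\le s\le1$ are positive on $\ker\sigma$. It is enough to show that for large
$t$, the form $\eta_s+t\re\sigma$ is nondegenerate for all such $s$.
If not, there are $t_k\to\infty$, $s_k\in[0,1]$ and unit vectors $v_k$ with
$$
\eta_{s_k}(v_k,\cdot)+t_k\re\sigma(v_k,\cdot)=0 .
$$
By compactness, we may assume that $s_k\to s$ and $v_k\to v\ne0$. Dividing the
equation by $t_k$ gives $v\in\ker\sigma$ in the limit. Evaluating it on $Jv_k$
gives $\eta_{s_k}(v_k,Jv_k)=0$, hence $\eta_s(v,Jv)=0$. This is a
contradiction.

(ii) We may assume that $\beta$ is the class of an algebraic curve, as
otherwise there are no stable maps. Then $\sigma\cdot\beta=0$, so
Proposition~\ref{NegativeArea} applies to $\Omega=\eta+t\re\sigma$.
\end{proof}

\section{\bf The vanishing theorem}

In this section, we fix notation for Hilbert schemes, construct forms to which
Lemma~\ref{Criterion} applies, and deduce Theorem~\ref{IntroVanish}.

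For the basic facts about $\Xn$ we refer to \cite{Qin}. Let $a\in H^2(X,\Z)$.
The class $\sum_i{\rm pr}_i^*a$ on $X^n$ descends to a unique rational class on
the symmetric product $X^{(n)}$. Its pull-back by the Hilbert-Chow morphism
$\Xn\to X^{(n)}$ is denoted by $D_a$. If $H$ is ample, then $D_H$ is the
pull-back of an ample class, and so is nef. Let $B_n$ be the divisor of
non-reduced subschemes. The class $B_n/2$ is integral, and
\begin{equation} \label{Pairings}
D_a\cdot(\beta_\gamma-d\beta_n)=a\cdot\gamma,\qquad
(B_n/2)\cdot(\beta_\gamma-d\beta_n)=d,
\end{equation}
where $d=0$ if $n=1$. If $X$ is simply connected, then $H_2(\Xn,\Q)$ is spanned
by $\beta_n$ and the classes $\beta_\gamma$. (In this case $H_2(\Xn,\Z)$ has no
torsion \cite{Tot}, so our convention on curve classes loses nothing.)

Let $\theta\ne0$ be a holomorphic two-form on $X$, with zero set $C$.
By Beauville's local computation \cite[proof of Proposition~5]{Bea}, the form
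$\sum_i{\rm pr}_i^*\theta$ on the locus of reduced subschemes extends to a
holomorphic two-form $\theta^{[n]}$ on $\Xn$, and $\theta^{[n]}$ is
nondegenerate at every subscheme disjoint from $C$. Fix a K\"ahler form
$\omega$ on $\Xn$, and let $h$ denote the hyperplane class of a projective
space.

\begin{lemma} \label{ContinuousMap}
Let $a\in H^2(X,\Z)$ restrict to zero on $C$. There are an open set
$U\supset C$ and a continuous map $F:\Xn\to\Pee^m$ such that $F^*h=D_a$ and
$F(\xi)$ depends only on the part of $\xi$ lying outside $U$.
\end{lemma}
\begin{proof}
Triangulate the pair $(X,C)$, and let $U$ be the interior of a regular
neighborhood of $C$. The map $X\to\Pee^\infty=K(\Z,2)$ which classifies $a$ is
null-homotopic on $\overline U$. By homotopy extension and compactness,
$a=f^*h$ for a continuous map $f:X\to\Pee^N$ which is constant on $U$.

View $\Pee^N$ as the space of nonzero polynomials in $\C[z]$ of degree at most
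$N$, up to scalars, with $f(U)$ the polynomial $1$. If $\xi$ has cycle
$y_1+\ldots+y_n$, put
$$
F(\xi)=f(y_1)\cdots f(y_n)\in\Pee^{nN}.
$$
This map is continuous, and the points of $U$ do not affect it. Multiplication
$(\Pee^N)^n\to\Pee^{nN}$ is linear in each factor, so it pulls $h$ back to
$\sum_i{\rm pr}_i^*h$. Hence $F^*h=D_a$.
\end{proof}

\begin{lemma} \label{SmallForm}
Let $a\in H^2(X,\Z)$ restrict to zero on $C$. Then $D_a$ is represented by a
closed real two-form $\alpha$ such that $\omega+\alpha$ is positive on
$\ker\theta^{[n]}$.
\end{lemma}
\begin{proof}
We smooth the map $F$ of Lemma~\ref{ContinuousMap}. Write a point of $\Xn$ as
$\xi'+\xi''$, where $\xi''$ is the part supported on $C$ and $\xi'$ has length
$k$. It has an analytic neighborhood $V=V'\times V''$, where
$V'\subset X^{[k]}$ consists of subschemes disjoint from $C$ and
$V''\subset X^{[n-k]}$ consists of subschemes of $U$. On $V$, the map $F$
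depends only on the first factor. Moreover,
$\theta^{[n]}=\theta^{[k]}\oplus\theta^{[n-k]}$ on $V$, and the first summand
is nondegenerate. So at every point of $V$, the vectors in $\ker\theta^{[n]}$
are tangent to the second factor.

Cover $\Xn$ by finitely many such sets $V_j=V_j'\times V_j''$, and fix a
subordinate smooth partition of unity $\{\rho_j\}$. Embed $\Pee^m$ in some
$\R^l$. On a tubular neighborhood $T$ of $\Pee^m$, fix a bounded closed real
two-form $\tau$ representing $h$. Given $\epsilon>0$, choose smooth maps
$F_j:V_j\to\R^l$ which depend only on the first factor and satisfy
$|F_j-F|<\epsilon$. Then
$$
G=\sum_j\rho_jF_j:\Xn\to\R^l
$$
is smooth, and $|G-F|<\epsilon$. For small $\epsilon$, the linear homotopy from
$F$ to $G$ stays in $T$, so $\alpha=G^*\tau$ represents $D_a$.

Let $v\in\ker\theta^{[n]}$. Since $dF_j(v)=0$ and $\sum_jd\rho_j=0$, we have
$$
|dG(v)|=\Big|\sum_jd\rho_j(v)\,(F_j-F)\Big|\le c\,\epsilon\,|v|,
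$$
where $c$ depends only on the partition of unity. The same bound holds for
$Jv$. Thus $|\alpha(v,Jv)|\le c^2\epsilon^2\|\tau\|\,|v|^2$, while
$\omega(v,Jv)=|v|^2$. Any sufficiently small $\epsilon$ will do.
\end{proof}

\begin{theorem} \label{Vanish}
Suppose that $X$ is simply connected and that $C$ is irreducible. If some
Gromov-Witten invariant of $\Xn$ of class $\beta$ is nonzero, then
$\beta=d_0\beta_{K_X}-d\beta_n$ with $d_0\in\Q_{\ge0}$ and $d\in\Z$.
\end{theorem}
\begin{proof}
Write $\beta=\beta_\gamma-d\beta_n$. By \eqref{Pairings}, $d$ is an integer.
Let $a\in H^2(X,\Z)$ satisfy $a\cdot C=0$. As $C$ is irreducible, $a$ restricts
to zero in $H^2(C,\Z)=\Z$. Lemma~\ref{SmallForm} and
Lemma~\ref{Criterion}~(ii) give
$$
0\le\omega\cdot\beta+D_a\cdot\beta=\omega\cdot\beta+a\cdot\gamma .
$$
This holds for every integer multiple of $a$ as well, so $a\cdot\gamma=0$.
Therefore $\gamma$ is a rational multiple of $C$. Since $K_X$ is a positive
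multiple of $C$, we get $\gamma=d_0K_X$ with $d_0\in\Q$. Finally, let $H$ be
ample. The class $\beta$ is represented by a stable map, so
$d_0(H\cdot K_X)=D_H\cdot\beta\ge0$, and $d_0\ge0$.
\end{proof}

This is Theorem~\ref{IntroVanish}. If $\theta$ has no zeros, the same argument
gives $\gamma=0$.

\begin{remark}
Cosection localization yields some information beyond the statement of
Theorem~\ref{IntroVanish}, which our argument does not recover. It shows that
the virtual cycle itself vanishes in the Chow group, and that $\gamma$ is a
nonnegative integral combination of the components of $C$, even for reducible
$C$ (see \cite[Theorem~13.6]{Qin} or \cite[Theorem~3.1]{Alh}).
\end{remark}

\section{\bf An intersection number for genus-$1$ stable maps}

This section supplies the one intersection number needed in
Subsection~\ref{SubGenus1}.

Let $P\to S$ be a $\Pee^1$-bundle over a smooth variety, and let $d\ge1$.
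Let $\Mbar(P/S)$ be the stack of unpointed genus-$1$ stable maps of degree $d$
to the fibers, with universal curve $\pi:\mathcal D\to\Mbar(P/S)$ and universal
map $\mu:\mathcal D\to P$. Let $\cH=\pi_*\omega_\pi$ be the Hodge line bundle,
and put $\lambda=c_1(\cH)$. Mumford's relation \cite{Mum} gives $\lambda^2=0$.

The pull-back of a negative line bundle on $\Pee^1$ by a nonconstant map from
a connected nodal curve has no nonzero sections. By Riemann-Roch,
$$
W=R^1\pi_*\mu^*\Omega_{P/S}
$$
is therefore a vector bundle of rank $2d$.

\begin{lemma} \label{BundleW}
\begin{enumerate}
\item[{\rm (i)}] $c_{2d}(W)=0$.
\item[{\rm (ii)}] If $S$ is a point, then
$\int_{[\Mbar_{1,0}(\Pee^1,d)]^\vir}\lambda\cdot c_{2d-1}(W)=-1/(12d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The differential $\mu^*\Omega_{P/S}\to\omega_\pi$ induces a map
$W\to R^1\pi_*\omega_\pi=\cO$, familiar from the reduced Gromov-Witten theory
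of $T^*\Pee^1$. At a stable map $u:D\to\Pee^1$, its Serre dual sends $1$ to
$du\in H^0(D,u^*T_{\Pee^1}\otimes\omega_D)$, and $du\ne0$. So $W$ has a trivial
quotient of rank $1$.

(ii) We follow the proof of \cite[Lemma~4.3]{HLQ}. Put
$E=R^1\pi_*\mu^*\cO_{\Pee^1}(-1)^{\oplus2}$. The Euler sequence
$0\to\Omega_{\Pee^1}\to\cO_{\Pee^1}(-1)^{\oplus2}\to\cO_{\Pee^1}\to0$ induces
$$
0\to\cO\to W\to E\to\cH^\vee\to0 .
$$
So $c(E)=(1-\lambda)\,c(W)$, and $c_{2d}(E)=-\lambda\cdot c_{2d-1}(W)$ by (i).
The genus-$1$ multiple cover formula \cite[Proposition~2]{GP} states that
$c_{2d}(E)$ has degree $1/(12d)$ on the virtual class.
\end{proof}

\section{\bf Two invariants of the Hilbert scheme $\Xtwo$}

In this section, we take $n=2$ and prove Theorems~\ref{IntroGenus1}
and~\ref{IntroGenus0}.

\subsection{\bf Calculation of the genus-$1$ invariant}
\label{SubGenus1}

Let $X$ be any smooth projective surface. The divisor $B=B_2$ is the bundle
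$\rho:B\to X$ of lines in $T_X$, and its normal bundle $N$ is the square of the
tautological line bundle. Equivalently,
\begin{equation} \label{NormalB}
N\cong\Omega_{B/X}\otimes\rho^*K_X^{-1}.
\end{equation}
Fix $d\ge1$, and put $\Mbar=\Mbar_{1,0}(\Xtwo,d\beta_2)$. We use the notation
of \S4 for $B\to X$, and we omit pull-backs along the projection
$\phi:\Mbar(B/X)\to X$. Let $[\Mbar(B/X)]^\vir$ be the fiberwise virtual class,
defined by $R\pi_*\mu^*T_{B/X}$. It restricts to $[\Mbar_{1,0}(\Pee^1,d)]^\vir$
on each fiber of $\phi$ \cite[Proposition~7.2]{BF}.

\begin{lemma} \label{Excess}
We have $\Mbar=\Mbar(B/X)$ and
$$
[\Mbar]^\vir=c_2(\cH^\vee\otimes T_X)\cdot c_{2d}(W\otimes K_X^{-1})
\cap[\Mbar(B/X)]^\vir .
$$
\end{lemma}
\begin{proof}
Since $D_H\cdot\beta_2=0$ for ample $H$, a stable map of class $d\beta_2$ is
contracted by the Hilbert-Chow morphism. So it covers a fiber of $\rho$ with
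degree $d$. In a family of such maps, the pull-back of $\cO(B)$ has no sections
on the fibers, hence none at all. The family therefore factors through $B$, and
its projection to $X$, being constant on fibers, factors through the base.
Thus $\Mbar=\Mbar(B/X)$.

Put $Q=(T_{\Xtwo}|_B)/T_{B/X}$. From $0\to\rho^*T_X\to Q\to N\to0$,
\eqref{NormalB} and $\pi_*\mu^*N=0$, we get $\pi_*\mu^*Q=T_X$ and an exact
sequence of vector bundles
$$
0\to\cH^\vee\otimes T_X\to R^1\pi_*\mu^*Q\to W\otimes K_X^{-1}\to0 .
$$
Over the stack of prestable curves, the two obstruction theories are compared
by the triangle
$$
R\pi_*\mu^*T_{B/X}\to R\pi_*\mu^*T_{\Xtwo}\to R\pi_*\mu^*Q .
$$
The map from the tangent complex of $\Mbar$ to the third term factors, by
$d\phi$, through $\pi_*\mu^*Q=T_X$. So the fiberwise theory, with the
directions of the smooth base $X$ added, maps to the usual theory with cone
$R^1\pi_*\mu^*Q\,[-1]$. By the excess intersection formula
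\cite[Theorem~6.3]{Ful}, the two virtual classes differ by the top Chern class
of $R^1\pi_*\mu^*Q$.
\end{proof}

\begin{theorem}
For all $d\ge1$, we have
$\langle 1\rangle^{\Xtwo}_{1,d\beta_2}=K_X^2/(12d)$.
\end{theorem}
\begin{proof}
Since $\lambda^2=0$ and $c_{2d}(W)=0$, the two factors in Lemma~\ref{Excess}
are
$$
\lambda\cdot K_X+c_2(X)\qquad\text{and}\qquad
-K_X\cdot c_{2d-1}(W)+K_X^2\cdot c_{2d-2}(W).
$$
As $\dim X=2$, their product is $-K_X^2\cdot\lambda\cdot c_{2d-1}(W)$. Its
integral is the number $-K_X^2$ times the integral of
$\lambda\cdot c_{2d-1}(W)$ over one fiber of $\phi$. Now apply
Lemma~\ref{BundleW}~(ii).
\end{proof}

\subsection{\bf Calculation of the genus-$0$ invariant}

Throughout this subsection, $X$ satisfies the hypotheses of
Theorem~\ref{IntroGenus0}. Its canonical curves are connected because $K_X$ is
nef and big, and they have genus $K_X^2+1=2$.

\begin{lemma} \label{PgOne}
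We have $p_g=1$.
\end{lemma}
\begin{proof}
If $p_g=2$, then $|K_X|$ is a pencil of smooth irreducible curves, which meet
transversally at a single point since $K_X^2=1$. Blowing up this point gives a
smooth fibration over $\Pee^1$ with fibers of genus $2$. So the Euler number
satisfies $e(X)+1=2\cdot(-2)$. But $e(X)=2+b_2(X)>0$, because $X$ is simply
connected.
\end{proof}

Let $C$ be the unique canonical curve. A map $u$ from a curve $D$ to $\Xtwo$ is
the same as a subscheme $Z\subset D\times X$ whose projection $p:Z\to D$ is
finite and flat of degree $2$. Let $q:Z\to X$ be the other projection. For the
universal family, $D_a=p_*q^*a$ and $B_2/2=-c_1(p_*\cO_Z)$. Hence
\eqref{Pairings} gives
\begin{equation} \label{ClassOfMap}
u_*[D]=\beta_{q_*[Z]}+\deg(p_*\cO_Z)\,\beta_2 .
\end{equation}
In particular, the graph of the hyperelliptic cover $p_0:C\to\Pee^1$ defines an
injective map $u_0:\Pee^1\to\Xtwo$. Its class is $\beta_{K_X}-3\beta_2$, since
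$\deg(p_{0*}\cO_C)=\chi(\cO_C)-2=-3$.

\begin{theorem} \label{OnePoint}
The stack $\Mbar_{0,0}(\Xtwo,\beta_{K_X}-3\beta_2)$ is the reduced point
$[u_0]$, and $\langle 1\rangle^{\Xtwo}_{0,\,\beta_{K_X}-3\beta_2}=1$.
\end{theorem}
\begin{proof}
Let $u:D\to\Xtwo$ be a point of this stack. By \eqref{ClassOfMap}, the
effective divisor $q_*[Z]$ is homologous to $K_X$. As $X$ is simply connected,
it belongs to $|K_X|$, and so equals $C$. Hence some reduced component $Z_0$ of
$Z$ maps birationally, and therefore isomorphically, onto $C$. It lies over a
component $D_0\cong\Pee^1$ of $D$, with degree $2$ because $C$ is not rational.
Both $Z_0$ and $p^{-1}(D_0)$ are flat of degree $2$ over $D_0$, so they are
equal. The hyperelliptic cover being unique, $u|_{D_0}$ is isomorphic to $u_0$.
This uses up the class of $u$, so the other components of $D$ are contracted.
A stable unpointed tree has no contracted leaf, hence $D=D_0$.

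Next, $u_0^*T_{\Xtwo}=p_{0*}N'$, where $N'$ is the normal bundle of the graph
$C\subset\Pee^1\times X$. There is an exact sequence
$$
0\to p_0^*T_{\Pee^1}\to N'\to\cO_C(K_X)\to0 .
$$
The first term has degree $4$ on a curve of genus $2$, so its $H^1$ vanishes.
The last term has degree $1$, so $h^1=h^0$ by Riemann-Roch. From
$0\to\cO_X\to\cO_X(K_X)\to\cO_C(K_X)\to0$ and $H^1(X,\cO_X)=0$, this number is
$p_g-1=0$. Thus $H^1(\Pee^1,u_0^*T_{\Xtwo})=0$, and the stack is smooth of the
expected dimension. It has one point, which has no nontrivial automorphisms
since $u_0$ is injective. So it is a reduced point, and its virtual class is
its fundamental class.
\end{proof}

By Lemma~\ref{PgOne}, $|K_X|$ is a point and $\chi(\cO_X)=2$. Both parts of
Theorem~\ref{IntroGenus0} now follow from Theorem~\ref{OnePoint}.

\end{document}
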